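\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Lat}{\mathcal{L}}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Holes in Delone sets of finite type]{Delone sets of finite type and rank at most $d^2$ in $\R^d$ miss arbitrarily large convex sets}
\author{Claude}
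\date{Autonomous unpublished manuscript}

\begin{abstract}
Danzer asked in 1965 whether a set of finite density can meet every convex body of volume one. Boshernitzan and Conway later asked the same for Delone sets. The answer is known to be negative for finite unions of lattices, for cut-and-project sets and for polygonal substitution tilings.

We obtain a negative answer under a hypothesis that imposes no long-range order.
\begin{theorem}
Let $d\geq2$ and let $X\subset\R^d$ be a Delone set of finite type and of rank at most $d^2$. Then $X$ misses convex sets of arbitrarily large volume.
\end{theorem}
This covers every edge-to-edge tiling by Penrose rhombs, or by squares and equilateral triangles, with no matching rules assumed. For each rank up to $d^2$ we also determine, within a power of $\log R$, how small the largest empty convex set in a ball of radius $R$ can be. The proof lifts $X$ to a Lipschitz graph in a higher dimensional lattice and combines quantitative differentiation with Minkowski's theorem.
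\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic question about a discrete subset of Euclidean space is how much room it leaves empty. By a \textsl{hole} of a set $X\subset\R^d$ we mean a convex set disjoint from $X$. Danzer's problem asks whether, for $d\geq2$, the holes of a set of finite density can have bounded volume. A set is a \textsl{Delone set} if the distances between its points are bounded away from zero and every point of $\R^d$ lies within bounded distance of it. Danzer's question for Delone sets is due to Boshernitzan and to Conway, who called it the dead fly problem. Both questions are open; see Adiceam's survey \cite{Adiceam}. The first result in the negative direction dates from 1971.

\begin{Theorem}[Bambah and Woods \cite{BW}]\label{thm:BW}
A finite union of translated lattices has holes of arbitrarily large volume.
\end{Theorem}

Once lattices are excluded, the next candidates are the point sets used to model quasicrystals. A \textsl{cut-and-project set} is the projection to $\R^d$ of $(\Lat+v)\cap(\R^d\times\Omega)$, where $s\geq0$, $\Lat+v$ is a translated lattice in $\R^d\times\R^s$ and $\Omega\subset\R^s$ is bounded.

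\begin{Theorem}[Solomon and Weiss {\cite[Theorems 1.1 and 1.2]{SW}}]\label{thm:SW}
A finite union of cut-and-project sets has holes of arbitrarily large volume. So does the vertex set of a primitive substitution tiling with polygonal tiles.
\end{Theorem}

In the opposite direction, Solomon and Weiss found sets with holes of bounded volume that have $O(R^d\log R)$ points in the ball of radius $R$.

The sets in Theorems \ref{thm:BW} and \ref{thm:SW} are produced by a global rule, and the proofs depend on that rule. One would like a result for sets that are only constrained locally. Following Lagarias \cite{Lagarias}, a Delone set $X$ is of \textsl{finite type} if $X-X$ has finitely many points in each ball. This is the same as having finite local complexity with respect to translations. The group generated by $X-X$ is then isomorphic to $\Z^r$ for some $r\geq d$, and $r$ is called the \textsl{rank} of $X$. For example, if Penrose rhombs are laid edge to edge in any manner whatsoever, their vertices form a set of finite type and of rank at most $4$. Such a set need not come from a substitution or lie in a cut-and-project set. Our first result shows that it has large holes all the same.

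\begin{Maintheorem}\label{thm:A}
Let $d\geq2$. Every Delone set of finite type in $\R^d$ whose rank is at most $d^2$ has holes of arbitrarily large volume.
\end{Maintheorem}

We deduce this from a quantitative statement, which also contains Theorem \ref{thm:BW} and the first half of Theorem \ref{thm:SW}. For $d\leq r\leq d^2$ put
\[
V_r(R)=\begin{cases}R^{\,d-r/d}&\text{if }r<d^2,\\[2pt] (\log R)^{(d-1)/(d+2)}&\text{if }r=d^2.\end{cases}
\]

\begin{Maintheorem}\label{thm:B}
Let $d\geq2$, let $X\subset\R^d$ be a Delone set of finite type and of rank $r\leq d^2$, and let $Y$ be a union of $m\geq0$ cut-and-project sets. There is $c>0$ such that, for all large $R$, every cube of side $R$ contains a hole of $X\cup Y$ of volume at least
\[
c\,V_r(R)^{(1-1/d)^m}.
\]
\end{Maintheorem}

For the classical planar tilings we improve the bound to $c\log R$ in Theorem \ref{thm:planar}.

The change of behaviour at rank $d^2$ is real. The case $m=0$ of Theorem \ref{thm:B} is sharp up to a power of the logarithm.

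\begin{Maintheorem}\label{thm:C}
Let $d\geq2$ and $d<r\leq d^2$. There are a Delone set $X\subset\R^d$ of finite type and of rank $r$, and a constant $C$, such that for all large $R$ every hole of $X$ contained in the ball $B(0,R)$ has volume at most $R^{\,d-r/d}(\log R)^C$.
\end{Maintheorem}

Thus $d^2$ is the least rank at which holes can grow more slowly than every power of $R$, and at this rank they are still unbounded. We do not settle the Boshernitzan--Conway problem for larger ranks or for general Delone sets. Proposition \ref{prop:reduction} shows, however, that the general problem can be posed inside a group of rank exactly $d^2$.

Section \ref{sec:two} describes sets of finite type as projections of Lipschitz graphs and records consequences for tilings. Section \ref{sec:outline} explains the plan of the proof of Theorem \ref{thm:B} and formulates its key step, Lemma \ref{lem:flat}. That lemma is derived in Section \ref{sec:continuous} from a statement about functions on $\R^d$, and the lower bounds are completed in Section \ref{sec:conclusion}. Section \ref{sec:construction} contains the construction for Theorem \ref{thm:C}.

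\section{Reformulations and Corollaries of the Main Theorems}\label{sec:two}

From now on $d\geq2$ is fixed. We write $|x|$ for the Euclidean norm, $|x|_\infty$ for the maximum norm and $\|t\|$ for the distance from $t\in\R$ to $\Z$. Cubes have sides parallel to the axes, while a \textsl{box} is a rectangular parallelepiped in any position. The letters $c,C$ stand for positive constants. They may depend on the dimensions and on the sets under discussion, but never on $R$ or on the choice of a cube or box.

We use two standard consequences of John's ellipsoid theorem. First, every convex body $K$ contains a box of volume at least $c\vol(K)$. Second, if $B=-B$ is a convex body and $B^\circ=\{x:|k\cdot x|\leq1\text{ for all }k\in B\}$, then
\begin{equation}\label{eq:polar}
\vol(B)\vol(B^\circ)\geq c.
\end{equation}

We begin with an observation of Lagarias, whose short proof we include.

\begin{Lemma}[\cite{Lagarias}]\label{lem:address}
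Let $X\ni0$ be a Delone set of finite type and let $\Gamma$ be the group generated by $X-X$. Then $\Gamma$ is finitely generated, and every homomorphism $\Gamma\to\R^n$ is Lipschitz on $X$.
\end{Lemma}

\begin{proof}
Suppose every point of $\R^d$ is within distance $\rho$ of $X$, and let $F$ be the finite set of elements of $X-X$ of norm at most $3\rho$. Given distinct $x,y\in X$, divide the segment between them into at most $|x-y|/\rho+1$ pieces of length at most $\rho$, and move each division point to a nearest point of $X$. Since $|x-y|$ is bounded away from zero, this writes $x-y$ as a sum of at most $C|x-y|$ elements of $F$. Both claims follow.
\end{proof}

For a lattice $\Lat\subset\R^d\times\R^s$, a Lipschitz map $h:\R^d\to\R^s$ and $W\geq0$, define
\[
X(\Lat,h,W)=\big\{x\in\R^d:\ (x,x^*)\in\Lat\text{ and }|x^*-h(x)|_\infty\leq W\text{ for some }x^*\big\}.
\]

\begin{Proposition}\label{prop:graph}
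A Delone set $X\ni0$ of finite type and of rank $d+s$ is contained in some $X(\Lat,h,0)$ with $\Lat\subset\R^d\times\R^s$. Conversely, if $X(\Lat,h,W)$ meets every cube of some fixed size, then it is a Delone set of finite type and of rank at most $d+s$.
\end{Proposition}

\begin{proof}
A basis of $\Gamma$ gives a linear surjection $\pi:\R^{d+s}\to\R^d$ that maps $\Z^{d+s}$ bijectively onto $\Gamma$. Choose a linear map $\pi^*:\R^{d+s}\to\R^s$ that is injective on $\ker\pi$, and let $\Lat=(\pi,\pi^*)\Z^{d+s}$. Each $x\in\Gamma$ has a unique lift $(x,x^*)\in\Lat$. By Lemma \ref{lem:address} the map $x\mapsto x^*$ is Lipschitz on $X$, and we extend it, coordinate by coordinate, to a Lipschitz map $h$ on $\R^d$.

For the converse, two points $x,y\in X(\Lat,h,W)$ have lifts with $|x^*-y^*|_\infty\leq2W+C|x-y|$. So the differences of bounded length come from a bounded, hence finite, part of $\Lat$. In particular the nonzero differences are bounded away from zero. All of them lie in the projection of $\Lat$, which has rank at most $d+s$.
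\end{proof}

Consider a face-to-face tiling of $\R^d$ by translates of finitely many convex polytopes. Two vertices at bounded distance are joined by a path with boundedly many edges. Hence the vertex set is of finite type, and its rank is the dimension of the $\Q$-span of the edge vectors.

\begin{Corollary}\label{cor:tilings}
If the edge vectors of such a tiling span a $\Q$-vector space of dimension $r\leq d^2$, then every large cube of side $R$ contains a convex set of volume at least $cV_r(R)$ with no vertex in it.
\end{Corollary}

This applies, for instance, to all tilings of $\R^3$ by the rhombohedra spanned by the six vertex directions of an icosahedron. In the plane a mild extra hypothesis gives a better bound, and it makes the restriction on the total rank unnecessary.

\begin{Theorem}\label{thm:planar}
Let $X\subset\R^2$ be a Delone set of finite type. Suppose that some nonzero linear functional maps $X-X$ into a subgroup of $\R$ with at most two generators. Then, for all large $R$, every square of side $R$ contains a hole of $X$ of area at least $c\log R$.
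\end{Theorem}

The proof is given at the end of Section \ref{sec:conclusion}. Take an edge-to-edge tiling with unit edges by Penrose rhombs, by squares and $45^\circ$ rhombs, or by squares and equilateral triangles. After a rotation its edge vectors are $n$-th roots of unity, with $n=10$, $8$ or $12$ respectively. The functional $z\mapsto z+\bar z$ sends them to integers of a real quadratic field, so Theorem \ref{thm:planar} applies to all of these tilings.

To compare Theorem \ref{thm:A} with the general problem, and later to prove Theorem \ref{thm:C}, we need lattices whose projections are as evenly spread as possible.

\begin{Lemma}\label{lem:lattice}
Let $s\geq1$ and $\sigma=s/d$. There are a lattice $\Lat\subset\R^d\times\R^s$ and constants $0<a\leq1\leq D$ such that, for every $H\geq1$,
\begin{enumerate}
\item[(i)] each nonzero $(x,x^*)\in\Lat$ with $|x^*|_\infty\leq H$ has $|x|_\infty\geq aH^{-\sigma}$;
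\item[(ii)] $\Lat$ meets the product of any open cube of side $DH^{-\sigma}$ in $\R^d$ with any open cube of side $DH$ in $\R^s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Badly approximable matrices exist \cite{Schmidt}: there are a real $d\times s$ matrix $\Theta$ and $a\in(0,1]$ with $|\Theta q+p|_\infty\geq a|q|_\infty^{-\sigma}$ for all $p\in\Z^d$ and all nonzero $q\in\Z^s$. The lattice of all pairs $(\Theta q+p,q)$ satisfies (i). Its image under $(x,x^*)\mapsto(H^\sigma x,x^*/H)$ has covolume $1$ and no nonzero vector of maximum norm less than $a$. By Minkowski's second theorem the successive minima of this image, and therefore its covering radius, are bounded independently of $H$. This gives (ii).
\end{proof}

By (i), a point of $\R^d$ has at most one lift to this lattice. The next statement is a variant of the rounding of Danzer sets to rational points in \cite[Corollary 1.5]{SW}.

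\begin{Proposition}\label{prop:reduction}
Let $\Lat$ be as in Lemma \ref{lem:lattice}, with $d+s=d^2$. If some Delone set in $\R^d$ has holes of bounded volume, then there is such a set whose points $x$ all lift to points $(x,x^*)\in\Lat$ with $|x^*|\leq C(1+|x|)$.
\end{Proposition}

\begin{proof}
Let $X$ be the given set and let $\epsilon\in(0,1)$ be small compared with its minimal distance. Here $\sigma=d-1$. Apply (ii) with $H$ a large multiple of $1+|x|$. This moves each $x\in X$ by at most $\epsilon(1+|x|)^{1-d}$ to a point with a lift of the required size. The resulting set $\tilde X$ is Delone.

Let $P$ be a box of large volume $V$ with sides $w_1\leq\dots\leq w_d$, and cut it into quarters along its longest side. On one of the two end quarters we have $|x|\geq w_d/4$. The box concentric with that quarter and of half its size contains a point $x\in X$. This point is at distance at least $w_1/16$ from the boundary of $P$. It is moved by at most $(4/w_d)^{d-1}\leq4^{d-1}w_1/V$, which is less than $w_1/16$. So $\tilde X$ meets every box of large volume, and hence every convex set of large volume.
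\end{proof}

In other words, the Boshernitzan--Conway problem is equivalent to a question about sets of rank at most $d^2$ with $|x^*|\leq C(1+|x|)$. Theorem \ref{thm:A} answers it when $|x^*-y^*|\leq C|x-y|$.

\section{Outlining the proof of Theorem \ref{thm:B}}\label{sec:outline}

Fix $X$ and $Y$ as in Theorem \ref{thm:B}. After translating both sets we may assume that $0\in X$. Put $s=r-d$ and take $\Lat$ and $h$ from Proposition \ref{prop:graph}.

Our holes will lie between the sheets of a family of equally spaced hyperplanes. We describe such families by approximate characters, in the manner of Meyer \cite{Meyer}.

\begin{Definition}
A vector $k\in\R^d$ is an \textsl{$\eta$-frequency} of a set $Z\subset\R^d$ if there is $\gamma\in\R$ such that $\|k\cdot x-\gamma\|\leq\eta$ for all $x\in Z$.
\end{Definition}

If $X\cap Q$ has a nonzero frequency $k$, where $Q$ is a large cube of side $\rho$, then $Q$ contains empty slabs of volume about $\rho^{d-1}/|k|$. So we want a frequency much shorter than $\rho^{d-1}$. How short it can be made depends on how close the lift of $X\cap Q$ is to an affine subspace.

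\begin{Definition}
Let $\Lat'\subset\R^d\times\R^{n}$ be a lattice. A set $Z\subset\R^d$ is \textsl{$(\Lat',\Lambda,H)$-flat} if there are $v\in\R^{d+n}$, $b\in\R^n$ and a linear map $A:\R^d\to\R^n$ of operator norm at most $\Lambda$ such that each $x\in Z$ has a lift $(x,x^*)\in\Lat'+v$ with
\[
|x^*-Ax-b|\leq H.
\]
\end{Definition}

A cut-and-project set is flat with $A=0$ and a fixed $H$. For $X\cap Q$, Minkowski's theorem will provide a frequency of length $O(H^{s/d})$, and the Lipschitz condition gives flatness with $H=O(\rho)$. This suffices when $r<d^2$. When $r=d^2$ we have $s/d=d-1$, and the slabs obtained in this way have only bounded volume. The missing factor comes from the fact that a Lipschitz map is nearly affine on a suitably chosen cube.

\begin{Lemma}\label{lem:flat}
There are constants $\Lambda$ and $C$ with the following property. For all large $R$, every cube of side $R$ contains a cube $Q$ of side $\rho\geq\sqrt R$ such that $X\cap Q$ is $(\Lat,\Lambda,H)$-flat with
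\[
H=C\rho\,(\log R)^{-1/(d+2)}.
\]
\end{Lemma}

Flattening a discrete Lipschitz map by a differentiation theorem, in order to gain in a Diophantine pigeonhole argument, is a technique used by Moreira and Richter \cite{MR} to find collinear points in Lipschitz images of $\Z^d$.

To avoid $Y$ as well, we need frequencies of all $m+1$ sets that lie in one symmetric convex body of small volume. We collect them one at a time. An induction of the same kind is applied to the points of a Danzer set by Solan, Solomon and Weiss \cite{SSW}.

\section{Deducing Lemma \ref{lem:flat} from Quantitative Differentiation}\label{sec:continuous}

The following is a known consequence of Dorronsoro's theorem \cite{Dorronsoro}. We give the short Fourier analytic proof.

\begin{Theorem}\label{thm:differentiation}
Let $h:\R^d\to\R^s$ be Lipschitz. There are constants $\Lambda,C$ such that, for all large $R$, every cube $Q_0$ of side $R$ contains a cube $Q$ of side $\rho\geq\sqrt R$ with
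\[
\sup_{x\in Q}|h(x)-Ax-b|\leq C\rho\,(\log R)^{-1/(d+2)}
\]
for some $b\in\R^s$ and some linear map $A$ of norm at most $\Lambda$.
\end{Theorem}

\begin{proof}
Subtracting a constant, assume that $h$ vanishes at the centre of $Q_0$. Put $g(x)=h(x)\max\big(0,1-\operatorname{dist}(x,Q_0)/R\big)$. Then $g=h$ on $Q_0$, the map $g$ is $\Lambda$-Lipschitz for a constant $\Lambda\geq1$, and its support has volume $O(R^d)$. Hence $\int|Dg|^2\leq CR^d$.

Let $g_t$ be the Gaussian smoothing given by $\widehat{g_t}(\xi)=e^{-t^2|\xi|^2}\widehat g(\xi)$, and set
\[
F_t=t^{-2}|g-g_t|^2+t^2|D^2g_t|^2.
\]
The substitution $u=t|\xi|$ shows that
\[
\int_0^\infty\Big(t^{-2}\big(1-e^{-t^2|\xi|^2}\big)^2+t^2|\xi|^4e^{-2t^2|\xi|^2}\Big)\frac{dt}t=C|\xi|^2.
\]
By Plancherel's theorem, therefore,
\[
\int_0^\infty\!\!\int_{\R^d}F_t\,dx\,\frac{dt}t\leq CR^d.
\]
The interval $[\sqrt R,R]$ has measure $\frac12\log R$ with respect to $dt/t$, so it contains a number $\rho$ with $\int F_\rho\leq CR^d/\log R$. The cube $Q_0$ contains at least $(R/2\rho)^d$ non-overlapping cubes of side $\rho$. One of them, $Q$, satisfies
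\[
\int_QF_\rho\leq C\rho^d/\log R.
\]

Let $A$ be the mean of $Dg_\rho$ over $Q$; its norm is at most $\Lambda$. Let $b$ be the mean of $g_\rho(x)-Ax$ over $Q$. Two applications of the Poincar\'e inequality give
\[
\int_Q|g_\rho(x)-Ax-b|^2\,dx\leq C\rho^4\int_Q|D^2g_\rho|^2.
\]
Thus $f(x)=g(x)-Ax-b$ satisfies $\int_Q|f|^2\leq C\rho^{d+2}/\log R$.

Write $\sup_Q|f|=\beta\rho$. Since $f$ is $2\Lambda$-Lipschitz, we have $|f|\geq\beta\rho/2$ on a subset of $Q$ of volume at least $c\min(\beta,1)^d\rho^d$. It follows that $\beta^2\min(\beta,1)^d\leq C/\log R$. For large $R$ this forces $\beta<1$, and then $\beta^{d+2}\leq C/\log R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Each $x\in X$ lifts to $(x,h(x))\in\Lat$, so the cube provided by Theorem \ref{thm:differentiation} has the required property.
\end{proof}

For Theorem \ref{thm:planar} we only need to control one real function along one line. In that case a slope increment argument, of the kind familiar from affine approximation \cite{BJLPS}, gives a better rate.

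\begin{Lemma}\label{lem:line}
Let $f$ be a real $\Lambda$-Lipschitz function on an interval of length $R>1$, where $\Lambda>0$, and put $\beta=4\Lambda/\log R$. There is a subinterval $I$ of length $|I|\geq\sqrt R$ on which $f$ differs from its chord by at most $\beta|I|$.
\end{Lemma}

\begin{proof}
Start with the whole interval. Suppose that on the current interval $I$ the function differs from its chord by more than $\beta|I|$ at a point $t$. Let $I'$ be the part of $I$ to the left of $t$ if $f(t)$ is above the chord, and the part to the right otherwise. Passing from $I$ to $I'$ increases the slope of the chord by at least
\[
\beta\,\frac{|I|}{|I'|}\geq\beta\max\Big(1,\log\frac{|I|}{|I'|}\Big).
\]
All slopes lie in $[-\Lambda,\Lambda]$. So the process stops, and the final interval satisfies $\beta\log(R/|I|)\leq2\Lambda$. This means $|I|\geq\sqrt R$.
\end{proof}

\section{Proof of Theorem \ref{thm:B} using Lemma \ref{lem:flat}}\label{sec:conclusion}

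The Diophantine input is the following consequence of Minkowski's convex body theorem.

\begin{Lemma}\label{lem:minkowski}
Let $\Lat'\subset\R^d\times\R^n$ be a lattice, let $\Lambda\geq0$ and let $0<\eta<1$. There are constants $c_1,C_1>0$ and $H_0\geq1$ such that the following holds for all $H\geq H_0$. If $Z$ is $(\Lat',\Lambda,H)$-flat, then every convex body $B=-B$ with $\vol(B)\geq C_1H^n$ contains an $\eta$-frequency $k$ of $Z$ with $|k|\geq c_1$.
\end{Lemma}

We postpone its proof and first derive Theorem \ref{thm:B}. Let $R$ be large and fix a cube of side $R$. If $r=d^2$, take $Q$, $\rho$ and $H$ from Lemma \ref{lem:flat}. If $r<d^2$, let $Q$ be the whole cube and $\rho=R$; since $h$ is Lipschitz, $X\cap Q$ is flat with $A=0$ and $H=CR$. In both cases $\rho$ and $H$ are as large as we please once $R$ is large. Since $d-1-s/d=d-r/d$, we have
\begin{equation}\label{eq:gain}
H^{s/d}\rho^{-(d-1)}\leq C/V_r(R).
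\end{equation}

Let $Z_0=X\cap Q$, let $Z_1,\dots,Z_m$ be the cut-and-project sets that make up $Y$, and put $\eta=1/(10m+10)$. Lemma \ref{lem:minkowski} provides $T_0=C_1H^s$ and constants $T_1,\dots,T_m$ such that every symmetric convex body of volume $T_i$ contains an $\eta$-frequency of $Z_i$ of length at least $c_1$.

We construct symmetric convex bodies $B_0\subset\dots\subset B_{m+1}$, and write $v_i=\vol(B_i)$. Let $B_0$ be the ball of radius $1/\rho$ about the origin. Suppose $B_i$ has been defined and $v_i\leq T_i$, and put $t=(T_i/v_i)^{1/d}\geq1$. Choose an $\eta$-frequency $k_i\in tB_i$ of $Z_i$ with $|k_i|\geq c_1$, and define
\[
B_{i+1}=B_i+[-k_i,k_i].
\]
The segment $[-k_i,k_i]$ is covered by $\lceil t\rceil\leq2t$ translates of $B_i$, so $B_{i+1}$ is covered by as many translates of $2B_i$. Hence
\begin{equation}\label{eq:recursion}
v_{i+1}\leq2^{d+1}\,T_i^{1/d}\,v_i^{1-1/d}.
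\end{equation}
By \eqref{eq:gain} and \eqref{eq:recursion} we get $v_1\leq C/V_r(R)$, and then inductively
\[
v_{i+1}\leq CV_r(R)^{-(1-1/d)^i}.
\]
In particular, for large $R$ the condition $v_i\leq T_i$ holds at every step.

Put $B=B_{m+1}$. It contains $k_0,\dots,k_m$. It also contains $B_0$, so $B^\circ$ lies in the ball of radius $\rho$. By \eqref{eq:polar},
\begin{equation}\label{eq:volume}
\vol(B^\circ)\geq c\,V_r(R)^{(1-1/d)^m}.
\end{equation}

It remains to find an empty translate of $\eta B^\circ$. Choose $\gamma_i$ with $\|k_i\cdot x-\gamma_i\|\leq\eta$ on $Z_i$, and let $Q'$ be the cube of side $\rho/2$ concentric with $Q$. Some coordinate of $k_i$ has absolute value at least $c_1/\sqrt d$. As $x$ crosses $Q'$ in that coordinate direction, $k_i\cdot x$ runs over an interval of length at least $1$. Therefore the inequality $\|k_i\cdot x-\gamma_i\|\leq2\eta$ holds on at most a proportion $8\eta$ of $Q'$. Since $8\eta(m+1)<1$, there is $x_0\in Q'$ with
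\[
\|k_i\cdot x_0-\gamma_i\|>2\eta\qquad(0\leq i\leq m).
\]

The convex set $K=x_0+\eta B^\circ$ lies in $Q$, because $\eta\rho<\rho/4$. Each $x\in K$ satisfies $|k_i\cdot(x-x_0)|\leq\eta$, and so $\|k_i\cdot x-\gamma_i\|>\eta$, for every $i$. Thus $K$ misses every $Z_i$ and is a hole of $X\cup Y$. By \eqref{eq:volume} it has the volume claimed in Theorem \ref{thm:B}. Theorem \ref{thm:A} follows on taking $m=0$.

We now supply the missing lemma.

\begin{proof}[Proof of Lemma \ref{lem:minkowski}]
Let $v,A,b$ be as in the definition of flatness, and let $\mathcal M$ be the lattice dual to $\Lat'$. The set
\[
\big\{(u,e)\in\R^d\times\R^n:\ u+A^{\mathsf T}e\in B,\ |e|\leq\eta/H\big\}
\]
is a symmetric convex body of volume $\omega_n(\eta/H)^n\vol(B)\geq\omega_n\eta^nC_1$. Here $\omega_n$ is the volume of the unit ball of $\R^n$, with $\omega_0=1$. If $C_1$ is large enough, Minkowski's theorem places a nonzero point $(u,e)\in\mathcal M$ in this body.

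Put $k=u+A^{\mathsf T}e$ and $\gamma=(u,e)\cdot v-e\cdot b$. For $x\in Z$ the number $u\cdot x+e\cdot x^*-(u,e)\cdot v$ is an integer, so
\[
k\cdot x-\gamma\equiv-e\cdot(x^*-Ax-b)\pmod 1.
\]
The right side has absolute value at most $\eta$, and so $k\in B$ is an $\eta$-frequency of $Z$.

Finally, let $\lambda$ be the length of a shortest nonzero vector of $\mathcal M$. Then $|k|\geq\lambda-(1+\Lambda)|e|$, which is at least $\lambda/2$ as soon as $H\geq2(1+\Lambda)/\lambda$.
\end{proof}

The planar estimate follows the same scheme, with Lemma \ref{lem:line} in place of Lemma \ref{lem:flat}.

\begin{proof}[Proof of Theorem \ref{thm:planar}]
An affine change of coordinates affects only the constant. So assume that $0\in X$, that the functional is the second coordinate, and that it maps the group $\Gamma$ generated by $X-X$ into $\Z+\theta\Z$ with $\theta$ irrational. Write $x_2=p(x)+\theta q(x)$ with homomorphisms $p,q:\Gamma\to\Z$. By Lemma \ref{lem:address}, $q$ agrees on $X$ with a $\Lambda$-Lipschitz function $g:\R^2\to\R$, where $\Lambda\geq1$.

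Let $y_0$ be the height of the centre of the given square. Apply Lemma \ref{lem:line} to $t\mapsto g(t,y_0)$. We obtain an interval $I$ of length $\rho\geq\sqrt R$, and a chord $t\mapsto\mu t+b$ with $|\mu|\leq\Lambda$. Put $H=\beta\rho$. For large $R$ the rectangle $P=I\times[y_0-\log R,y_0+\log R]$ lies in the square, and
\[
|g(x)-\mu x_1-b|\leq H+\Lambda\log R\leq2H\qquad(x\in P).
\]

Let $N=\lceil8H\rceil\leq9H$. Dirichlet's theorem gives an integer $1\leq n\leq N$ with $n\theta\equiv\delta\pmod1$ and $|\delta|\leq1/N$. Define $\phi(x)=nx_2-\delta(\mu x_1+b)$. For $x\in X\cap P$ we have
\[
\phi(x)\equiv\delta\big(q(x)-\mu x_1-b\big)\pmod1,
\]
and hence $\|\phi(x)\|\leq1/4$.

Fix $t_0\in I$, put $j=\lfloor\phi(t_0,y_0)\rfloor$, and consider the parallelogram
\[
K=\big\{x:\ x_1\in I,\ j+\tfrac14<\phi(x)<j+\tfrac34\big\}.
\]
Its points satisfy $n|x_2-y_0|\leq1+\Lambda\rho/N\leq1+\frac1{32}\log R$, so $K\subset P$. Therefore $K$ is a hole. Its area is $\rho/(2n)\geq\rho/(18H)=(\log R)/(72\Lambda)$.
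\end{proof}

\section{Proof of Theorem \ref{thm:C} using a Random Lipschitz Graph}\label{sec:construction}

Put $s=r-d$, $\sigma=s/d$ and $\tau=d-1-\sigma=d-r/d$. Then $0<\sigma\leq d-1$ and $\tau\geq0$. Take $\Lat$, $a$ and $D$ from Lemma \ref{lem:lattice}, and let $\Gamma$ be the projection of $\Lat$ to $\R^d$.

The holes in Section \ref{sec:conclusion} came from flat pieces of the graph of $h$, so we choose $h$ to oscillate at every scale. Let $\psi(x)=\prod_{l=1}^d\max(0,1-|x_l|)$. The integer translates of $\psi$ sum to $1$, and at each point one of them is at least $2^{-d}$. For $i\geq1$ and nonzero $n\in\Z^d$ let $\xi_{i,n}$ be independent random vectors, uniformly distributed in $[-1,1]^s$, and let $\xi_{i,0}=0$. Define
\[
\alpha_i=\frac{2^i}{i^2},\qquad h_i(x)=\alpha_i\sum_{n\in\Z^d}\xi_{i,n}\,\psi(2^{-i}x-n),\qquad h=\sum_{i\geq1}h_i.
\]
Each $h_i$ vanishes at the origin and is $2d/i^2$-Lipschitz for the maximum norms. So the series converges, and every subseries is $\Lambda$-Lipschitz with $\Lambda=4d$.

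Put $W=(1+\Lambda)D$ and $X=X(\Lat,h,W)$. By Lemma \ref{lem:lattice}(ii) with $H=1$, the set $X$ meets every cube of side $D$. By Proposition \ref{prop:graph} it is a Delone set of finite type and of rank at most $r$. We also have
\begin{equation}\label{eq:compatible}
|x^*-y^*|_\infty\leq2W+\Lambda|x-y|_\infty\qquad(x,y\in X).
\end{equation}

\begin{Lemma}\label{lem:hit}
Let $R$ be large, and put $L=\log R$ and $V=R^\tau L^{d(2s+8)}$. Every box $P\subset B(0,R)$ of volume at least $V$ satisfies $\Prob(P\cap X=\emptyset)\leq e^{-L^2}$.
\end{Lemma}

Let us see first that this implies Theorem \ref{thm:C}. Describe a box by its centre and its edge vectors. Among the boxes in $B(0,R)$ of volume at least $2^dV$, choose a maximal family that is $R^{-2d}$-separated in these parameters. It has $R^{O(1)}$ members. Shrink each member by a factor $2$ about its centre. Any box in $B(0,R)$ of volume at least $2^dV$ has all sides at least $(2R)^{1-d}$, and so it contains one of the shrunken boxes.

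By Lemma \ref{lem:hit} and the Borel--Cantelli lemma, almost surely $X$ meets all the shrunken boxes whenever $R$ is a large power of $2$. Every convex body contains a box of comparable volume, so we obtain the bound of Theorem \ref{thm:C} with $C=d(2s+8)+1$. The rank of $X$ is then exactly $r$, since a smaller rank would contradict Theorem \ref{thm:B}.

\begin{proof}[Proof of Lemma \ref{lem:hit}]
Let $w_1\leq\dots\leq w_d\leq2R$ be the sides of $P$. If $w_1>4\sqrt dD$, then $P$ contains a cube of side $D$ and there is nothing to prove. Otherwise define $H\geq1$ by
\[
w_1=4\sqrt d\,DH^{-\sigma},
\]
and let $j$ be the least index with $\alpha_j\geq2^{d+2}WH$. Since $\alpha_{i+1}\leq2\alpha_i$, we have $\alpha_j\leq CH$.

From $V\leq w_1w_d^{d-1}\leq w_1w_d^\sigma(2R)^\tau$ and $\sigma<d$ we get $H\leq Cw_dL^{-2s-8}$. Consequently
\begin{equation}\label{eq:scale}
j\leq CL\qquad\text{and}\qquad2^j=j^2\alpha_j\leq Cw_dL^{-2s-6}\leq R.
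\end{equation}

Let $M=\lceil L^{2s+4}\rceil$. Cut $P$ along its longest side into $2M+2$ equal slices and keep every second one. By \eqref{eq:scale} the slices have thickness at least $10\sqrt d\,2^j$, which exceeds $w_1$. At most one of the kept slices contains a point with $|x|_\infty<2^j$. So we can select $M$ slices, at mutual distance at least $10\cdot2^j$ in the maximum norm, on which $|x|_\infty\geq2^j$. Each selected slice $S$ is a box with shortest side $w_1$, and
\begin{equation}\label{eq:slice}
\vol(S)\geq R^\tau\geq1.
\end{equation}

From now on we condition on all $\xi_{i,n}$ with $i>j$. Write $h=f+g$, where $f=\sum_{i\leq j}h_i$ is random and $g$ is fixed. The restrictions of $f$ to the selected slices depend on disjoint sets of variables, so the slices meet $X$ independently. It is therefore enough to show that each selected slice satisfies
\begin{equation}\label{eq:goal}
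\Prob(S\cap X\neq\emptyset)\geq cL^{-2s-1},
\end{equation}
because then $\Prob(P\cap X=\emptyset)\leq e^{-cL^3}\leq e^{-L^2}$. We prove \eqref{eq:goal} by the second moment method.

Consider the open cubes of a grid of mesh $DH^{-\sigma}$. They have diameter $w_1/4$, so the number of them contained in $S$ is between $cH^s\vol(S)$ and $H^s\vol(S)$. In each of these cubes Lemma \ref{lem:lattice}(ii) provides a point $x\in\Gamma$ with $|x^*-g(z)|_\infty\leq DH/2$, where $z$ is the centre of the cube. Let $T$ be the set of chosen points. As $g$ is $\Lambda$-Lipschitz,
\[
|x^*-g(x)|_\infty\leq WH\qquad(x\in T).
\]
Let $N$ be the number of points of $T\cap X$.

\smallskip
\textsl{The first moment.} Let $x\in T$. The coordinates of $f(x)$ are independent, and each is a sum of independent centred uniform variables. A convolution of even unimodal densities is even and unimodal, so each coordinate has an even density $p$ that is non-increasing on $(0,\infty)$. This density is supported in $[-C\alpha_j,C\alpha_j]$, because $\sum_{i\leq j}\alpha_i\leq C\alpha_j$.

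Some $n$ has $\psi(2^{-j}x-n)\geq2^{-d}$, and $n\neq0$ since $|x|_\infty\geq2^j$. Hence $p\leq2^{d-1}/\alpha_j$. With $t_0=2^{-d-1}\alpha_j$, at least half of the mass of $p$ thus lies outside $[-t_0,t_0]$. By monotonicity, $p\geq c/\alpha_j$ on $(-t_0,t_0)$.

The event $x\in X$ says that $f(x)$ lies in the cube of side $2W$ centred at $x^*-g(x)$. This cube is contained in $[-t_0,t_0]^s$, because $t_0\geq2WH$. So $\Prob(x\in X)\geq cH^{-s}$, and
\begin{equation}\label{eq:first}
\E N\geq c\vol(S).
\end{equation}

\smallskip
\textsl{The second moment.} Let $x,y\in T$ and $1\leq i\leq j$, and suppose that $|x-y|_\infty\geq2^{i+1}$. There is $n\neq0$ with $\psi(2^{-i}y-n)\geq2^{-d}$, and for this $n$ we have $\psi(2^{-i}x-n)=0$. Thus the event $x\in X$ does not depend on $\xi_{i,n}$. Integrating first over $\xi_{i,n}$, we get
\begin{equation}\label{eq:pair}
\Prob(x,y\in X)\leq C\alpha_i^{-s}\,\Prob(x\in X).
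\end{equation}

Fix $x\in T$. We sum $\Prob(y\in X\mid x\in X)$ over $y\in T$, noting that only points $y$ which satisfy the inequality in \eqref{eq:compatible} contribute. There are $O(1)$ such points with $|x-y|_\infty<4$. By \eqref{eq:pair}, the points with $|x-y|_\infty\geq2^{j+1}$ contribute at most $C\alpha_j^{-s}H^s\vol(S)\leq C\vol(S)$.

Now let $1\leq i<j$ and $\Delta=2^i$, and consider the contributing points with $2\Delta\leq|x-y|_\infty<4\Delta$. They satisfy $|y^*-x^*|_\infty\leq C\Delta$, so by Lemma \ref{lem:lattice}(i) they are $c\Delta^{-\sigma}$-separated. If $u_1,\dots,u_d$ are the sides of $S$, their number is therefore at most
\[
C\prod_{l=1}^d\max\big(1,\ \Delta^\sigma\min(u_l,\Delta)\big).
\]
If $w_1\geq\Delta^{-\sigma}$, the product is at most $\Delta^s\vol(S)$. Otherwise one factor equals $1$, and the product is at most $\Delta^{(\sigma+1)(d-1)}=\Delta^{s+\tau}$. By \eqref{eq:scale} and \eqref{eq:slice} this is again at most $\Delta^s\vol(S)$. Since $\alpha_i^{-s}=i^{2s}\Delta^{-s}$, it follows from \eqref{eq:pair} that these points contribute at most $Ci^{2s}\vol(S)$.

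Summing over $i$ and then over $x$ gives $\E N^2\leq Cj^{2s+1}\vol(S)\,\E N$. By the Cauchy--Schwarz inequality, \eqref{eq:first} and \eqref{eq:scale},
\[
\Prob(N>0)\geq\frac{(\E N)^2}{\E N^2}\geq cj^{-2s-1}\geq cL^{-2s-1}.
\]
This establishes \eqref{eq:goal}, and with it Lemma \ref{lem:hit} and Theorem \ref{thm:C}.
\end{proof}

\end{document}
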